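\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZA}{\mathcal{Z}(\mathcal{A})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

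\title{The Symmetric Tensor Product on the Drinfeld Centre of a Non-Rigid Symmetric Monoidal Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Wasserman's symmetric tensor product on the Drinfeld centre from symmetric fusion categories to symmetric monoidal abelian categories without duals. We give a necessary and sufficient condition for it to be a symmetric monoidal structure, and verify the condition whenever there are enough duals after a faithfully flat base change. For coherent sheaves on an algebraic stack of finite type over a field with affine stabilisers, we show that it holds exactly when the inertia is finite. Along the way we compute the centre for every Noetherian stack with affine stabilisers and separated inertia, which confirms an expectation of Hinich for Noetherian stacks. Finally, we give a category satisfying all of Wasserman's hypotheses except rigidity whose centre has no monoidal structure of this kind.
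\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\A$ be a symmetric monoidal abelian category with right exact tensor product, and let $\ZA$ be its Drinfeld centre. When $\A$ is a fusion category over $\C$, Wasserman \cite[Theorem 24]{W} found a second monoidal structure $\otimes_s$ on $\ZA$, which is symmetric. For $\A=\Rep(G)$ it is the fibrewise product of conjugation-equivariant vector bundles on $G$. His construction averages over the simple objects, so it uses duals, semisimplicity, finiteness and the invertibility of the global dimension.

The last three hypotheses are known to be inessential. If $\A$ is rigid, then $\ZA$ consists of the modules over the coend $\int^a a^*\otimes a$, which in general is an ind-object; see \cite{DS} and \cite[Section 2.2]{ES}. One can then take the tensor product over this algebra. This is the stacking product of Ben-Zvi, Brochier and Jordan \cite{BBJ}, for which Tham \cite{T} gave a formula in the premodular case. Ben-Zvi, Francis and Nadler \cite{BFN} identified the derived centre for a perfect stack with sheaves on its loop space. All of these results require dualisable objects to generate. The aim of this paper is to remove that hypothesis where possible, and to show that it cannot be removed altogether.

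The closest earlier work without global duals is due to Hinich \cite{Hi}. He identified the centre of the category of sheaves on a complex or smooth orbifold with sheaves on the inertia orbifold. He expected the same for coherent and quasi-coherent sheaves on Deligne--Mumford stacks, but his proof needs charts that are global quotients. For stacks with affine diagonal such a statement is close to the Yetter--Drinfeld description of centres for bialgebroids \cite{S}. Our results on stacks assume neither an affine diagonal nor the resolution property. Their proofs use stratification and completion, a strategy taken from Hall and Rydh \cite{HR}. Support conditions like the one below also occur for derived centres in \cite{BNP}.

We define $z\otimes_s z'$ to be the universal quotient of $z\otimes z'$ on which the half-braidings of the two factors agree, and require this property to survive tensoring with objects of $\A$. Such a product is automatically associative and symmetric. The questions are whether it exists and whether it has a unit.

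Section \ref{prelim} fixes notation and constructs a substitute for the coend. Section \ref{product} develops the product and proves the following extension of Wasserman's theorem.

\begin{thma}[Theorem \ref{main}]
The category $(\ZA,\otimes_s)$ is symmetric monoidal if and only if the centre is represented by a firm commutative algebra in $\A$. This holds whenever $\A$ is Grothendieck and has a faithfully flat commutative algebra whose modules are generated by dualisable ones. Moreover, $\otimes_s$ exists and is associative and symmetric whenever $\A$ is Noetherian or Grothendieck and is generated by Mittag-Leffler objects.
\end{thma}

The last case includes the representations of any group or Lie algebra, with no restriction on dimension. In Section \ref{tannaka} we turn to algebraic stacks, where $\Rep(G)$ becomes $\Coh(BG)$ and equivariant bundles on $G$ become sheaves on the inertia stack.

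\begin{thma}[Theorem \ref{stackcentre}]
Let $X$ be a Noetherian algebraic stack with affine stabilisers and separated inertia $I\to X$. Then $\Z(\Coh X)$ is the category of coherent sheaves on $I$ whose support is finite over $X$, and $\otimes_s$ is the tensor product over $\OO_I$. If the inertia is finite, then also $\Z(\QCoh X)\simeq\QCoh I$.
\end{thma}

Over a field we get a complete answer, with no separation hypothesis.

\begin{thma}[Theorem \ref{stackunit}]
Let $X$ be a quasi-separated algebraic stack of finite type over a field, with affine stabilisers. Then $(\Z(\Coh X),\otimes_s)$ is symmetric monoidal if and only if $X$ has finite inertia.
\end{thma}

After treating locally profinite groups, we show that no change of definition lets one simply delete rigidity from Wasserman's theorem.

\begin{thma}[Theorem \ref{counter}]
There is a monoid $\Lambda$ of order $12$ such that $\Rep_\C(\Lambda)$ is semisimple and no product on its centre that is compatible with the half-braidings has a unit.
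\end{thma}

\section{Preliminaries}\label{prelim}
\subsection{Categories and Algebras}
An \emph{abelian $\otimes$-category} is an abelian symmetric monoidal category whose tensor product is right exact in each variable. It is \emph{Noetherian} if all its objects are. It is \emph{Grothendieck} if it is a Grothendieck category and the tensor product preserves colimits in each variable. Throughout, $\A$ is an abelian $\otimes$-category with unit $\one$. We write $ab$ for $a\otimes b$, and leave out associators and permutations of tensor factors.

Algebras are associative and commutative, but are unital only when we say so. Following Quillen \cite{Q}, a module $m$ over an algebra $L$ is \emph{firm} if $L\otimes_L m\to m$ is an isomorphism, and $L$ is firm if it is so as a module. For unital $L$ the firm modules are the unital ones, and we denote their category by $\A_L$.

\subsection{The Drinfeld Centre}
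An object of $\ZA$ is an object $z$ of $\A$ with a half-braiding $az\to za$. Composing with the symmetry gives automorphisms $\sigma^z_a$ of $az$, natural in $a$, which we call the \emph{monodromy} of $z$. The hexagon equation becomes the first equality in
\begin{equation}\label{mult}
\sigma^z_{ab}=\sigma^z_a\circ\sigma^z_b=\sigma^z_b\circ\sigma^z_a\in\End(abz),
\end{equation}
where each morphism acts on the factors that it names. The second equality follows from naturality with respect to the symmetry $ab\to ba$. Note that $\sigma^z_\one=\id$. Morphisms in $\ZA$ are those commuting with the monodromies. By right exactness, $\ZA$ has cokernels, computed in $\A$.

For $w\in\A$, the object $zw$ lies in $\ZA$ with monodromy $\sigma^z$. By Equation \eqref{mult}, $\sigma_w^z$ is an automorphism of $zw$ in $\ZA$. For $y\in\ZA$, we call a morphism $zw\to y$ in $\A$ \emph{central in $z$} if it is a morphism in $\ZA$ for this monodromy.

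\subsection{Coefficient Objects}
The following is a variant of the coend construction in Tannaka duality \cite{D}.

\begin{df}
Let $F\colon\A\to\B$ be a functor to a Grothendieck $\otimes$-category. A \emph{coefficient object} for $F$ is an object $H\in\B$ with natural morphisms $\rho_a\colon Fa\to Fa\otimes H$ such that, for all $m,n\in\B$, the map
\begin{equation}\label{coeff}
\Hom(Hm,n)\to\Nat_a(Fa\otimes m,Fa\otimes n),\qquad \theta\mapsto(\id\otimes\theta)\circ(\rho_a\otimes\id),
\end{equation}
is bijective. By the Yoneda lemma, $(H,\rho)$ is unique up to unique isomorphism.
\end{df}

\begin{lem}\label{coefflem}
\begin{enumerate}[(i)]
\item Suppose that $\B$ has a generating set of dualisable objects, and that $F$ has a right adjoint $F'$ such that $FF'$ preserves colimits. Then $F$ has a coefficient object.
\item If $F$ is symmetric monoidal, a coefficient object $H$ is a unital algebra. Under \eqref{coeff}, unital $H$-actions on $m$ correspond to the natural endomorphisms $\sigma$ with $\sigma_{ab}=\sigma_a\circ\sigma_b$ and $\sigma_\one=\id$. A morphism is $H$-linear exactly when it commutes with these endomorphisms.
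\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mathcal D$ be a small full generating subcategory of dualisable objects, closed under finite sums. It is dense in $\B$ by the Gabriel--Popescu theorem. Adjunction, density and duality give, in turn,
\begin{align*}
\Nat_a(Fa\otimes m,Fa\otimes n)&\cong\Nat_{b\in\B}(FF'b\otimes m,b\otimes n)\\
&\cong\Nat_{d\in\mathcal D}(FF'd\otimes m,d\otimes n)\cong\Hom(Hm,n),
\end{align*}
where $H=\int^{d\in\mathcal D}d^*\otimes FF'd$. These bijections are natural in $n$ and commute with tensoring $m$ and $n$ by a third object. So they have the form \eqref{coeff}, with $\rho$ corresponding to $\id_H$.

(ii) Applying \eqref{coeff} one variable at a time identifies $\Hom(H^{\otimes r}m,n)$ with the morphisms $Fa_1\cdots Fa_r\,m\to Fa_1\cdots Fa_r\,n$ natural in all the $a_i$. Let $\mu\colon HH\to H$ correspond to $\rho_{ab}$, and take $\rho_\one$ as the unit. The algebra axioms follow from the naturality of $\rho$ with respect to associators, symmetries and unitors. If $\theta$ corresponds to $\sigma$, then $\theta\circ(\mu\otimes\id)$ corresponds to $\sigma_{ab}$, and $\theta\circ(\id\otimes\theta)$ to $\sigma_a\circ\sigma_b$, while $\theta\circ(\rho_\one\otimes\id)=\sigma_\one$. The last claim is the naturality of \eqref{coeff} in $m$ and $n$.
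\end{proof}

\section{The Symmetric Tensor Product}\label{product}
We first define the product and check its coherence. We then treat its existence and its unit, and collect the results in Theorem \ref{main}.

\subsection{A Universal Property}
The definition is modelled on the strong universal arrows of Hermida \cite{He}.

\begin{df}
Let $z_1,\dots,z_n,t\in\ZA$, with $n\geq1$. A morphism $q\colon z_1\cdots z_n\to t$ that is central in each $z_i$ is \emph{universal} if the following holds for all $w\in\A$ and $y\in\ZA$: every $f\colon z_1\cdots z_nw\to y$ that is central in each $z_i$ equals $\bar f\circ(q\otimes\id_w)$ for a unique $\bar f\colon tw\to y$ central in $t$.

The \emph{symmetric tensor product} $z\otimes_sz'$ is the target of a universal morphism out of $zz'$. We say that $\otimes_s$ \emph{exists} if there is one for all $z$ and $z'$.
\end{df}

\begin{prop}\label{coherence}
Universal morphisms are epimorphisms in $\A$. If $\otimes_s$ exists, it is an additive bifunctor, and the associator and symmetry of $\A$ induce an associator and a symmetry for it satisfying the pentagon and hexagon equations. There are also isomorphisms
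\begin{equation}\label{compat}
(za)\otimes_sz'\cong(z\otimes_sz')a\cong z\otimes_s(z'a)
\end{equation}
that identify $\sigma_a^z\otimes_s\id$, $\sigma_a^{z\otimes_sz'}$ and $\id\otimes_s\sigma_a^{z'}$.
\end{prop}
\begin{proof}
Let $q\colon z_1\cdots z_n\to t$ be universal. The projection of $t$ to the cokernel of $q$ is central and kills $q$, so it is zero by uniqueness. Hence $q$ is epic, and it remains so after tensoring with any object. It follows that $h\colon tz'w\to y$ is central in $t$ (respectively $z'$) if and only if $h\circ(q\otimes\id)$ is central in the $z_i$ (respectively $z'$). So if $q'\colon tz'\to t'$ is universal, then so is $q'\circ(q\otimes\id)$: we factor first through $q$, with parameter $z'w$, and then through $q'$.

Thus every bracketing and ordering of $z_1\otimes_s\dots\otimes_sz_n$ receives a universal morphism from $z_1\cdots z_n$. Any two are related by a unique isomorphism under $z_1\cdots z_n$, which gives the constraints and their coherence. The product of two morphisms is defined by the universal property. Its functoriality and additivity, and the naturality of the constraints, can be checked after composing with the epimorphisms $q$. Finally, if $q\colon zz'\to t$ is universal, then $q\otimes\id_a$ is universal for both pairs $(za,z')$ and $(z,z'a)$. This gives \eqref{compat}, and the three automorphisms agree because $q$ is central in $z$ and $z'$.
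\end{proof}

We say that $(\ZA,\otimes_s)$ \emph{is symmetric monoidal} if $\otimes_s$ exists and has a unit for these constraints.

\begin{rmk}\label{fusion}
For a symmetric fusion category over $\C$ this is the product of \cite{W}. That product is the image of the idempotent
\[
\Pi=\sum_i\frac{d_i}{D}\,\mathrm{tr}_i\big((\sigma^{z'}_i)^{-1}\circ\sigma^z_i\big)\in\End(zz'),
\]
where $i$ runs over the simple objects, $d_i$ is the dimension, $D=\sum d_i^2$, and $\mathrm{tr}_i$ is the partial trace. The projection onto it is central in $z$ and $z'$ by the slicing lemma of \cite{W}. If $f\colon zz'w\to y$ is central in both, then $f\circ(\Pi\otimes\id_w)=\sum_i(d_i^2/D)f=f$. So the projection is universal.
\end{rmk}

\subsection{Existence}
A \emph{pairing} on $x\in\A$ is a morphism $g\colon xw\to v$. It \emph{annihilates} $h\colon x'\to x$ if $g\circ(h\otimes\id_w)=0$. A class of pairings on $x$ is \emph{non-degenerate} if no non-zero morphism is annihilated by all of them.

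\begin{df}
An object $a$ is \emph{Mittag-Leffler} if, for every non-degenerate class $(g_i)$ on an object $x$, the class $(\id_a\otimes g_i)$ on $ax$ is non-degenerate.
\end{df}

This is an internal version of the flat Mittag-Leffler modules of \cite{RG}.

\begin{ex}
A dualisable object $a$ is Mittag-Leffler, since $\id_a\otimes g$ annihilates $x'\to ax$ exactly when $g$ annihilates its mate $a^*x'\to x$.

Now let $\A$ be a full monoidal subcategory of the modules over a cocommutative Hopf algebra over a field, closed under finite sums and subquotients. The radical $\{\xi\in x: g_i(\xi\otimes w_i)=0\text{ for all }i\}$ is a submodule, because
\[
g_i(h\xi\otimes\eta)=\sum h_{(1)}g_i(\xi\otimes S(h_{(2)})\eta).
\]
So $(g_i)$ is non-degenerate exactly when its radical is zero. The radical of $(\id_a\otimes g_i)$ is the tensor product of $a$ with that of $(g_i)$, so every object is Mittag-Leffler. This covers arbitrary representations of groups and Lie algebras, smooth representations of topological groups, and $(\mathfrak g,K)$-modules.
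\end{ex}

\begin{prop}\label{exist}
If $\A$ is Noetherian or Grothendieck, and is generated by Mittag-Leffler objects, then $\otimes_s$ exists.
\end{prop}
\begin{proof}
Put $x=zz'$ and $\delta_a=\sigma^z_a-\sigma^{z'}_a\in\End(ax)$. Call $g\colon xw\to v$ \emph{balanced} if $(\id_a\otimes g)\circ(\delta_a\otimes\id_w)=0$ for all $a$. Under either hypothesis on $\A$, there is a largest subobject $K\subset x$ annihilated by all balanced pairings. Let $q\colon x\to t=x/K$ be the projection. By right exactness each balanced $g$ descends to a pairing $\bar g$ on $t$. The class of all $\bar g$ is non-degenerate, by the maximality of $K$.

We claim that $q$ is balanced. The morphism $(\id_a\otimes q)\circ\delta_a\colon ax\to at$ is annihilated by every $\id_a\otimes\bar g$, so it vanishes when $a$ is Mittag-Leffler. It is natural in $a$ and these objects generate, so it always vanishes.

By Equation \eqref{mult}, $\sigma^z_b$ commutes with $\sigma^z_a$. It commutes with $\sigma^{z'}_a$ because the two act on different factors. So the pairings $(\id_b\otimes q)\circ(\sigma^z_b)^{\pm1}$ are balanced, and $\sigma^z_b$ descends to an automorphism $\sigma^t_b$ of $bt$. Naturality and Equation \eqref{mult} descend with it. Thus $t\in\ZA$, and $q$ is central in $z$ and, being balanced, in $z'$. Any $f\colon xw\to y$ that is central in $z$ and $z'$ is balanced. It therefore factors uniquely through the epimorphism $q\otimes\id_w$, and the factor is central in $t$.
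\end{proof}

\begin{ex}
Some hypothesis is needed here. Let $\A$ be the category of finite-dimensional complex vector spaces graded in degrees $0$ and $1$, where tensor products discard degree $2$. Its simple objects are $\one$ and $x$, with $xx=0$. Let $z_\pm$ be $\one$ with $\sigma_x=\pm1$. A morphism out of $z_+z_-$ that is central in both factors is zero, so $z_+\otimes_sz_-$ could only be $0$. But the identity $z_+z_-x\to x$ is central in both, so $\otimes_s$ does not exist.
\end{ex}

\subsection{Unit}
\begin{df}
A firm algebra $L$ in $\A$ \emph{represents the centre} if there is an isomorphism between $\ZA$ and the category of firm $L$-modules that preserves underlying objects and morphisms and commutes with $z\mapsto zw$ for all $w\in\A$.
\end{df}

\begin{prop}\label{unit}
The category $(\ZA,\otimes_s)$ is symmetric monoidal if and only if a firm algebra $L$ represents the centre. In that case $\otimes_s=\otimes_L$, and the unit is $L$.
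\end{prop}
\begin{proof}
If $L$ represents the centre, then being central in a variable means being $L$-linear in it. The module $z\otimes_Lz'$ is firm, the morphism $zz'\to z\otimes_Lz'$ is universal by right exactness, and $L$ is a unit.

Conversely, let $U$ be a unit, with underlying object $L$. Let $\lambda_z$ be the composite $Lz\to U\otimes_sz\cong z$. It is universal, and natural in $z\in\ZA$. As the constraints are induced from $\A$, coherence shows that $\lambda_U$ makes $L$ an algebra and that $\lambda_z$ is an action.

We check that $\lambda_{zw}=\lambda_z\otimes\id_w$. Both are universal, so $\lambda_z\otimes\id_w=\phi\circ\lambda_{zw}$ for an automorphism $\phi$ in $\ZA$. Both are actions, and $\phi$ is linear for $\lambda_{zw}$ by naturality. So the associativity of $\phi\circ\lambda_{zw}$ says that $\phi$ and $\phi^2$ agree on the epimorphism $\lambda_{zw}\circ(\id\otimes\lambda_{zw})$. Hence $\phi=\id$.

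We now have a functor from $\ZA$ to $L$-modules commuting with $z\mapsto zw$. If $f\colon z\to y$ is $L$-linear, then $f\circ\lambda_z=\lambda_y\circ(\id\otimes f)$ is central in $U$. Since $\lambda_z$ is epic and central in $U$, the morphism $f$ lies in $\ZA$. So the functor identifies $\ZA$ with a full subcategory of $L$-modules, closed under isomorphisms and cokernels.

A firm module $m$ is the cokernel of an $L$-linear map $U(Lm)\to Um$, so it lies in $\ZA$. For $z\in\ZA$, the module $L\otimes_Lz$ lies in $\ZA$ for the same reason. As central means $L$-linear, $Lz\to L\otimes_Lz$ is universal. So is $\lambda_z$, and therefore $z$ is firm.
\end{proof}

\subsection{Descent}
\begin{df}
A Grothendieck $\otimes$-category $\A$ is \emph{flat-locally rigid} if it has a unital algebra $R$ such that $R\otimes-$ is exact and faithful and $\A_R$ has a generating set of dualisable objects.
\end{df}

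For example, the comodules over any flat commutative or supercommutative Hopf algebroid form such a category.

\begin{prop}\label{descent}
If $\A$ is flat-locally rigid, then a unital algebra represents its centre.
\end{prop}
\begin{proof}
By Lemma \ref{coefflem}(i), the functor $R\otimes-\colon\A\to\A_R$ has a coefficient object $H$. For a morphism $R\to R'$ of unital algebras, $H\otimes_RR'$ is a coefficient object for $R'\otimes-$. Indeed, let $m$ and $n$ be $R'$-modules. On either side of \eqref{coeff}, $R'$-linearity is an equation between two elements for the pair $(R'\otimes_Rm,n)$, and these equations correspond.

By uniqueness of coefficient objects, $(H,\rho)$ carries a descent datum. Faithfully flat descent, which is the Barr--Beck theorem here (see \cite[Section 4]{D}), gives $L\in\A$ and $\rho_a\colon a\to aL$. For $(L,\rho)$, both sides of \eqref{coeff} are the equalisers of their analogues over $R$ and $RR$. So $L$ is a coefficient object for the identity of $\A$.

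By Lemma \ref{coefflem}(ii), it remains to show that the endomorphisms $\sigma^m_a$ attached to an $L$-module $m$ are invertible. As $\sigma^m_a=\sigma^L_a\otimes_L\id_m$, we may take $m=L$. Then $\alpha=\sigma^L$ is a monoidal endomorphism of the functor $-\otimes L\colon\A\to\A_L$. In particular, $\alpha_R$ is an algebra endomorphism of $S=RL$. For an $R$-module $b$, the map $\alpha_b$ induces an $S$-linear map
\[
(bL)\otimes_{S,\alpha_R}S\to bL.
\]
This is a monoidal transformation between colimit-preserving symmetric monoidal functors $\A_R\to\A_S$. It is invertible on dualisable objects, and hence on all objects. For $b=Ra$ it is $\alpha_a\otimes\id_R$, so $\alpha_a$ is invertible by faithful flatness.
\end{proof}

\subsection{The Symmetric Monoidal Structure}
Propositions \ref{coherence}, \ref{exist}, \ref{unit} and \ref{descent} together give:

\begin{thm}\label{main}
Let $\A$ be an abelian $\otimes$-category.
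\begin{enumerate}[(i)]
\item The category $(\ZA,\otimes_s)$ is symmetric monoidal if and only if a firm algebra represents the centre.
\item It is symmetric monoidal if $\A$ is flat-locally rigid.
\item If $\A$ is Noetherian or Grothendieck, and is generated by Mittag-Leffler objects, then $\otimes_s$ exists and is coherently associative and symmetric.
\end{enumerate}
\end{thm}

For a symmetric fusion category $\A$, apply (ii) to its ind-completion with $R=\one$. Then $L=\bigoplus_ii^*i$ lies in $\A$, and Remark \ref{fusion} recovers \cite[Theorem 24]{W}. In (iii) there need not be a unit, as Theorem \ref{stackunit} shows for $\Coh(B\mathbb G_m)$.

\section{The Symmetric Tensor Product for Stacks, Groups and Monoids}\label{tannaka}
We now compute the product for three kinds of categories in which dualisable objects need not generate.

\subsection{The Centre of an Algebraic Stack}
Let $X$ be a Noetherian (in particular quasi-separated) algebraic stack with affine stabilisers, and let $\pi\colon I\to X$ be its inertia stack. We refer to \cite{St} for standard facts on stacks. Write $\Coh_f(I)$ for the coherent sheaves whose scheme-theoretic support is finite over $X$.

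The functor $\pi^*$ has a tautological monoidal automorphism. If $\F$ is a quasi-coherent sheaf on a closed substack of $I$ that is affine over $X$, then $a\otimes\pi_*\F\cong\pi_*(\pi^*a\otimes\F)$. So $\pi_*\F$ acquires a monodromy, as in \cite{Hi}. We call the resulting object $\Theta(\F)$.

\begin{thm}\label{stackcentre}
\begin{enumerate}[(i)]
\item If $\pi$ is separated, then $\Theta\colon\Coh_f(I)\to\Z(\Coh X)$ is an equivalence.
\item If $\pi$ is finite, or $X$ has affine diagonal, then $\Theta\colon\QCoh I\to\Z(\QCoh X)$ is an equivalence.
\end{enumerate}
In both cases $\otimes_s$ exists and corresponds to $\otimes_{\OO_I}$.
\end{thm}

We prove this over affine schemes mapping to $X$ and then glue.

\subsubsection{Almost Affine Morphisms}
For $u\colon\Spec B\to X$, let $I_u=I\times_X\Spec B$. Let $\Z_u$ be the category of $B$-modules $M$ with $B$-linear automorphisms $\sigma_a$ of $u^*a\otimes_BM$ that are natural in $a\in\Coh X$ and satisfy \eqref{mult}. As $\QCoh X$ is the ind-completion of $\Coh X$, we may equally let $a$ range over $\QCoh X$. The construction above gives functors $\Theta_u$ to $\Z_u$, compatible with arbitrary base change $B\to B'$.

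Call $u$ \emph{almost affine} if it is an affine morphism followed by an immersion. This property passes from $B$ to any $B$-algebra.

\begin{lem}\label{generic}
Every closed substack $Y\subset X$ has a dense open substack with affine diagonal. If $B\neq0$, there is a non-nilpotent $f\in B$ such that $u$ is almost affine on $\Spec B_f$. In particular, $u$ is almost affine if $B$ is Artinian local.
\end{lem}
\begin{proof}
The first claim is standard; compare \cite{HR}. A dense open $Y'\subset Y_{\mathrm{red}}$ is a gerbe over an algebraic space $W$ \cite[Stratification by gerbes]{St}. After shrinking, $W$ is an affine scheme and the inertia of $Y'$ is affine, since it is of finite presentation with affine generic fibres. The diagonal $Y'\to Y'\times_WY'$ is fppf-locally a pullback of the inertia, so $Y'$ has affine diagonal. Affineness is unaffected by nilpotent thickenings, so the same holds for the corresponding open substack of $Y$.

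Apply this to the scheme-theoretic image of $u$. The preimage of the open substack is non-empty, so it contains a non-empty $\Spec B_f$. A morphism from an affine scheme to a stack with affine diagonal is affine.
\end{proof}

\begin{lem}\label{affine}
If $u$ is almost affine, then $I_u$ is affine and $\Theta_u$ is an isomorphism from the category of $\OO(I_u)$-modules to $\Z_u$.
\end{lem}
\begin{proof}
Write $u=j\circ u_0$, with $u_0$ affine and $j$ an immersion. Then $P=\Spec B\times_X\Spec B$ is affine, with ring of functions $\Gamma$ and structure maps $p_1,p_2\colon B\to\Gamma$. Its closed subscheme defined by $p_1=p_2$ is $I_u$. Since $j^*j_*=\id$, affine base change gives $u^*u_*N=\Gamma\otimes_{p_2,B}N$ for every $B$-module $N$.

So Lemma \ref{coefflem}(i) applies to $u^*$, with $\mathcal D$ the finite free modules. The coend in its proof is $\Gamma/(p_1-p_2)=\OO(I_u)$. The morphism $\rho_a$ is induced by the unit of the adjunction, that is, by the canonical isomorphism between the two pullbacks of $u^*a$ to $P$. On $I_u$ this is the tautological automorphism, which is monoidal and invertible. Now apply Lemma \ref{coefflem}(ii).
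\end{proof}

\subsubsection{Coherent Sheaves}
\begin{lem}\label{coherent}
If $\pi$ is separated and $B$ is Noetherian, then $\Theta_u$ is an equivalence from the coherent sheaves on $I_u$ with support finite over $B$ to the objects of $\Z_u$ that are finitely generated over $B$.
\end{lem}
\begin{proof}
By Lemma \ref{generic}, Lemma \ref{affine} applies over $B/\m^n$ for every maximal ideal $\m$. By Krull's intersection theorem, equality of two maps into a finitely generated module can be tested modulo all the $\m^n$.

\emph{Full faithfulness.} As $I_u$ is separated, two closed subspaces finite over $B$ lie in a third, say $\Spec E$. A map commuting with the monodromies is $E$-linear modulo each $\m^n$ by Lemma \ref{affine}. Hence it is $E$-linear.

\emph{Essential surjectivity for complete local $B$.} Let $M\in\Z_u$ be finitely generated. By Lemma \ref{affine}, the modules $M/\m^nM$ form a compatible system of coherent sheaves with finite support on the spaces $I_u\otimes B/\m^n$. We use Grothendieck's existence theorem \cite[More on Morphisms of Spaces]{St}: on a separated algebraic space of finite type over $B$, a compatible system with proper support comes from a coherent sheaf $\F$ with proper support. This support has affine fibres, so it is quasi-finite and therefore finite. The finitely generated modules $\Theta_u(\F)$ and $M$ are compatibly isomorphic modulo each $\m^n$, together with their monodromies. So $\Theta_u(\F)\cong M$.

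\emph{Essential surjectivity in general.} By primary decomposition there are finitely many Artinian rings $C_i=B_{\mathfrak p_i}/\mathfrak p_i^nB_{\mathfrak p_i}$ such that
\[
M\to N=\bigoplus_iM\otimes_BC_i
\]
is injective. By Lemma \ref{affine}, $M\otimes_BC_i$ is a coherent sheaf on $I_u\otimes C_i$. Let $T_i$ be its scheme-theoretic support, and let $T$ be the scheme-theoretic image of $\coprod T_i\to I_u$. We will show that $T$ is finite over $B$ and that $M$ is a sheaf on $T$.

Let $\hat B$ be the completion of $B$ at a maximal ideal $\m$. By the complete case, $M\otimes\hat B$ comes from a sheaf $\hat\F$ whose support $T'$ is finite over $\hat B$. The morphism $u$ is almost affine over $C_i\otimes_B\hat B$. Over this ring the pullbacks of $\hat\F$ and of $M\otimes C_i$ have the same monodromy, so they agree by Lemma \ref{affine}. Supports and scheme-theoretic images commute with flat base change. Hence each $T_i\otimes\hat B$ maps into $T'$, and $T\otimes\hat B$ is a closed subspace of $T'$. By faithfully flat descent $T$ is finite over $B_\m$, and so over a neighbourhood of $\m$. As $\m$ was arbitrary, $T=\Spec E$ for a finite $B$-algebra $E$.

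The algebra $E$ acts on $N$. The inclusion $M\otimes\hat B\to N\otimes\hat B$ is linear over $\OO(T')$, which acts on the target through its quotient $E\otimes\hat B$. So the map $E\otimes_BM\to N/M$ vanishes after every base change $B\to\hat B$, and is therefore zero. Thus $M$ is an $E$-submodule of $N$. The resulting sheaf on $T$ pulls back to $\hat\F$ over each $\hat B$, so it induces the given monodromy.
\end{proof}

\subsubsection{Quasi-Coherent Sheaves}
Completions do not detect arbitrary modules, so this case needs a different argument.

\begin{lem}\label{quasicoherent}
If $\pi$ is finite and $B$ is Noetherian, then $\Theta_u$ is an isomorphism from the modules over $H=\OO(I_u)$ to $\Z_u$.
\end{lem}
\begin{proof}
By Noetherian induction we may assume that $B\neq0$ and that the claim holds for its proper quotients. The diagonal of $X$ is separated and quasi-finite, hence quasi-affine, so $u$ is quasi-affine. Put $\Gamma=u^*u_*B$, with its two structure maps $p_1,p_2\colon B\to\Gamma$. Then $P=\Spec B\times_X\Spec B$ is open in $\Spec\Gamma$, and the $\Gamma$-module $u^*u_*N$ restricts on $P$ to the pullback of $N$ along the second projection.

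Let $\bar H=\Gamma/(p_1-p_2)$. Then $I_u=P\cap\Spec\bar H$ is open in $\Spec\bar H$. It is also closed, being finite over $B$. So $\bar H=H\times H'$. Choose $f$ as in Lemma \ref{generic}. Inverting $p_1(f)$ and $p_2(f)$ in $\Gamma$ gives the corresponding ring for $B_f$, so $\bar H_f=H_f$ by the proof of Lemma \ref{affine}. Hence $f^nH'=0$ for some $n$.

Let $(M,\sigma)\in\Z_u$. By adjunction, $\sigma$ is determined by the natural maps
\[
\theta_N\colon u^*u_*N\otimes_BM\to N\otimes_BM
\]
obtained by composing $\sigma_{u_*N}$ with the counit. Apply \eqref{mult} with $b=u_*B$. Taking $a=u_*B$ shows that $\theta_B$ is an action of $\Gamma$, which is unital as $\sigma_\one=\id$. Taking $a=u_*N$ shows that $\theta_N$ factors through $u^*u_*N\otimes_\Gamma M$. The second equality in \eqref{mult} shows that every $\sigma_a$ is $\Gamma$-linear. By $B$-linearity and naturality the action factors through $\bar H$. If $\sigma$ comes from an $H$-module structure, this action is the one through $\bar H\to H$. In particular $\Theta_u$ is fully faithful.

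The decomposition of $\bar H$ gives $M=M_H\oplus M_{H'}$ in $\Z_u$. The second summand is a module over the proper quotient $B/(f^n)$. By induction its monodromy comes from an $H$-module structure, so $H'$ acts on it by zero and $M_{H'}=0$. Thus $M$ is an $H$-module, and $u^*u_*N\otimes_\Gamma M\cong N\otimes_BM$. Now $\theta$ is a natural endomorphism of $-\otimes_BM$ that is the identity at $B$, so it is the identity. Therefore $\sigma$ is determined by the $H$-action, and equals the monodromy that this action induces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stackcentre}]
By smooth descent, an object of the centre is a compatible family of objects of $\Z_u$, for $u$ running over the smooth morphisms from affine schemes. Likewise a sheaf on $I$ is a compatible family of sheaves on the $I_u$, and finiteness of its support can be checked there. So the equivalences follow from Lemmas \ref{affine}, \ref{coherent} and \ref{quasicoherent}.

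Any three objects $z,z',y$ of the centre are modules over an algebra $E$ with $\Spec_XE$ closed in $I$. Here $E$ is coherent in case (i), and $E=\pi_*\OO_I$ in case (ii). We have $\Theta(\F)w=\Theta(\F\otimes\pi^*w)$. So, by full faithfulness, a morphism $zz'w\to y$ is central in $z$ and $z'$ exactly when it is $E$-linear in both. Hence the morphism $zz'\to z\otimes_Ez'$ to the tensor product over $\OO_I$ is universal.
\end{proof}

\subsection{The Unit and Finite Inertia}
\begin{thm}\label{stackunit}
Let $X$ be a quasi-separated algebraic stack of finite type over a field $k$, with affine stabilisers. Then $(\Z(\Coh X),\otimes_s)$ is symmetric monoidal if and only if $\pi\colon I\to X$ is finite.
\end{thm}

We will use coherent Tannaka duality \cite[Theorem 1.1]{HR}. It states that, for $X$ Noetherian with affine stabilisers and $T$ a locally excellent algebraic stack, $\Hom(T,X)$ is equivalent to the groupoid of right exact symmetric monoidal functors $\Coh X\to\Coh T$ and monoidal isomorphisms. It needs no separation hypothesis.

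\begin{proof}
If $\pi$ is finite, then $\OO_I$ is a unit by Theorem \ref{stackcentre}.

Conversely, by Proposition \ref{unit}, a coherent firm algebra $L$ represents the centre. On a chart $\Spec B$, it is a finitely generated idempotent ideal of $B\oplus L$, so it is generated by an idempotent. Hence $L$ has local unit elements, and these glue by uniqueness. Let $T=\Spec_XL$, which is finite over $X$. The automorphisms $\sigma^L_a$ lie in the centre, so they are $L$-linear. They form a monoidal automorphism of the pullback $\Coh X\to\Coh T$, and Tannaka duality turns this into a morphism $\phi\colon T\to I$ over $X$. Every coherent $L$-module $z$ is a quotient of $Lz$, so its monodromy is the one induced by $\phi$. We show that $\phi$ is an isomorphism.

\emph{Step 1: thickenings of closed points.} Let $Y\subset X$ be a closed substack with a single point. By Lemma \ref{generic} it has affine diagonal, so $I\times_XY=\Spec_YH$, and $\phi$ gives a homomorphism $\psi\colon H\to L|_Y$. By Lemma \ref{affine} and descent, the objects of the centre whose underlying sheaf is an $\OO_Y$-module are the $\OO_Y$-coherent $H$-modules. So restriction along $\psi$ is an isomorphism between the categories of $\OO_Y$-coherent modules over $L|_Y$ and over $H$.

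Let $J\subset H$ be the ideal of the identity section. Each $H/J^n$ is coherent, so it is killed by $\ker\psi$ and is a quotient of the coherent sheaf $\psi(H)$. Thus the infinitesimal neighbourhoods of the identity in the stabiliser have bounded length, and the stabiliser is finite. So $\Spec_YH\to Y$ is quasi-finite. It is then finite over a dense open substack, which must be all of $Y$. Now $H$ is itself a coherent module, so $\ker\psi=0$. Moreover $\psi$ is a map of coherent $H$-modules, hence $L|_Y$-linear, and its image contains $1$. So $\psi$ is an isomorphism.

\emph{Step 2: there are enough closed points.} The dimension of stabilisers is upper semicontinuous and vanishes at closed points, so all stabilisers are finite. Choose a smooth surjection $V\to X$ of constant relative dimension $d$, with $V$ affine. Let $v\in V$ be a closed point with image $x$. The preimage $V_x$ of $x$ is the image of the quasi-finite morphism $v\times_XV\to V$, so it is constructible of dimension $d$. Suppose that $x$ specialises to a closed point $x'\neq x$. Then $V_{x'}$ contains a closed point of $V$, so it also has dimension $d$. As $V\to X$ is open, $V_{x'}$ lies in $\overline{V_x}\setminus V_x$, which has smaller dimension. This contradiction shows that $x$ is closed.

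\emph{Step 3.} By Step 2, every infinitesimal neighbourhood of a closed point of $V$ maps into some $Y$ as in Step 1. So $\phi_V\colon T\times_XV\to I\times_XV$ is an isomorphism over all these neighbourhoods. It is therefore \'etale at every closed point and bijective on $\bar k$-points. Both sides are algebraic spaces of finite type over $k$, so $\phi_V$ is an isomorphism. Hence $I\cong T$ is finite over $X$.
\end{proof}

\begin{ex}
Affine stabilisers are needed in both theorems. For a complex elliptic curve $C$, the category $\Coh(BC)$ is that of vector spaces, while the inertia is $C\times BC$.

Separatedness is needed in Theorem \ref{stackcentre}. Let $G\to\mathbb A^1_\C$ be the line with doubled origin, a commutative group scheme with fibre $\mathbb Z/2$ at $0$, and let $X=BG$. The second section of $G$ gives a monoidal automorphism $\gamma\neq\id$ of the identity of $\Coh X$. Let $z$ and $z'$ be $\OO_X$ with monodromies $\id$ and $\gamma$. For each $c\neq0$, the map from $zz'=\OO_X$ to the skyscraper sheaf at $c$ is central in both. So a universal quotient would have to be $\OO_X$ itself, on which the monodromies differ. Thus $z\otimes_sz'$ does not exist.
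\end{ex}

\subsection{Locally Profinite Groups}
The next example shows why Theorem \ref{main} must allow algebras without a unit element. It is the smooth form of the Yetter--Drinfeld description of the centre for a discrete group.

\begin{prop}
Let $\A$ be the category of smooth representations of a locally profinite group $G$ over a field $k$. The algebra $L=C_c^\infty(G)$, with pointwise product and conjugation action, represents the centre. So $(\ZA,\otimes_s)$ is symmetric monoidal.
\end{prop}
\begin{proof}
Let $z\in\ZA$ and let $K$ be a compact open subgroup. The representation $k[G/K]$ represents the functor $a\mapsto a^K$. So there are unique linear operators $p_{gK}$ on $z$, almost all killing any given vector, such that
\begin{equation}\label{smooth}
\sigma_a(\xi\otimes v)=\sum_{gK\in G/K}g\xi\otimes p_{gK}v\qquad(\xi\in a^K).
\end{equation}
By uniqueness they are additive under shrinking $K$, so $1_{gK}\mapsto p_{gK}$ extends linearly to $L$. Equation \eqref{mult} says that the $p_{gK}$ are orthogonal idempotents, and $\sigma_\one=\id$ says that they sum to the identity. So $z$ is an $L$-module with $L\cdot z=z$, which is equivalent to firmness because $L$ has local units. The equivariance of $\sigma$ says that $hp_{gK}h^{-1}=p_{hgKh^{-1}}$, that is, the action is equivariant.

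Conversely, for a firm module, \eqref{smooth} defines a monodromy. Its inverse is obtained by using the locally constant function $g\mapsto g^{-1}\xi$ in place of $g\mapsto g\xi$. The correspondence respects morphisms and commutes with $z\mapsto zw$.
\end{proof}

\subsection{A Finite Monoid}
Call an additive bifunctor $\odot$ on $\ZA$ \emph{compatible with the half-braidings} if it has isomorphisms as in \eqref{compat} identifying the three automorphisms listed there. We ask for no naturality or associativity.

Let $S=\{1,e,f,h,h',o\}$ be the commutative monoid of idempotents in which $o$ is absorbing and any two distinct elements among $e,f,h,h'$ have product $o$. Let $\Lambda=S\rtimes\{1,g\}$, where the involution $g$ swaps $h$ and $h'$ and fixes the other elements.

\begin{thm}\label{counter}
The symmetric monoidal category $\A$ of finite-dimensional complex representations of $\Lambda$ is semisimple, with finitely many simple objects and simple unit. If $\odot$ is compatible with the half-braidings, there is no $U\in\ZA$ with $U\odot z\cong z$ for all $z$.
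\end{thm}
\begin{proof}
The commutative algebra $\C[S]$ is spanned by idempotents, so $\C[\Lambda]\cong\C^6\rtimes\mathbb Z/2$ is semisimple.

We first compute the centre. By naturality, a monodromy on $z$ has the form $\sum_{m\in\Lambda}m\otimes p_m$ for linear operators $p_m$. By \eqref{mult} and $\sigma_\one=\id$, these are orthogonal idempotents with sum $\id$. By invertibility only $p_1$ and $p_g$ can be non-zero. Let $\epsilon$ be the sign character, which is $1$ on $S$. As $\sigma_\epsilon=p_1-p_g$ is $\Lambda$-linear, so are $p_1$ and $p_g$. On the image of $p_g$, the operator $g\otimes\id$ is $\Lambda$-linear exactly when every $m$ with $gm\neq mg$ acts there as zero. This means that $h$ acts as zero. So $\ZA=\Z_1\times\Z_g$, where $\Z_1=\A$ and $\Z_g$ is the category of representations killed by $h$.

Suppose that $U$ exists. We have $\sigma_\epsilon=\id$ on $\Z_1$ and $\sigma_\epsilon=-\id$ on $\Z_g$, so compatibility gives $\Z_1\odot\Z_g=0$. Replacing $U$ by its component in $\Z_g$, we still have $U\odot z\cong z$ for $z\in\Z_g$.

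Let $\chi$, $\chi_e$ and $\chi_f$ be the characters given by the indicator functions of $\{1,g\}$, $\{1,g,e,eg\}$ and $\{1,g,f,fg\}$. They kill $h$, and we write a hat when we regard them as objects of $\Z_g$. For $z\in\Z_g$ with underlying representation $a$, we have $z\chi\cong\hat\chi a$. If $z'\in\Z_g$ has underlying representation $a'$, compatibility gives
\[
(z\odot z')\chi\chi\cong(z\chi)\odot(z'\chi)\cong(\hat\chi\odot\hat\chi)aa'.
\]
So $\dim(z\odot z')=\dim(\hat\chi\odot\hat\chi)\cdot\dim z\cdot\dim z'$, which forces $\dim U=1$.

The element $ef=o=eh$ acts on $U$ as zero. By symmetry we may assume that $f$ does. Then $U\chi_e\cong U$, and so
\[
\hat\chi_f\chi_e\cong(U\odot\hat\chi_f)\chi_e\cong(U\chi_e)\odot\hat\chi_f\cong\hat\chi_f.
\]
But $f$ acts as $0$ on the left and as $1$ on the right, a contradiction.
\end{proof}

\end{document}
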